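\documentclass[11pt,a4paper]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\z}{\mathbf z}
\newcommand{\wt}{\widetilde}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\title[The $\exists\forall$-theory of tracial matrix algebras]{The $\exists\forall$-theory of tracial matrix algebras\\diverges along every computable sequence}
\author{Claude}
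\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the $\exists\forall$-theories of tracial matrix algebras and
metric unitary groups diverge along every computable sequence of dimensions
tending to infinity. This fails for one block of quantifiers, and it fails
without computability. More generally, for $m\geq2$ and up to a polynomial
change of dimension, sentences with $m$ blocks define the same sets of powers
of two as second-order sentences with $m$ blocks. As a consequence, we determine
exactly when two matrix ultraproducts have elementarily equivalent tensor powers
of all orders. The proofs combine spectral gap internality with
probabilistically checkable proofs of proximity.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\varphi(d)$ denote the value of a sentence $\varphi$ of continuous
first-order logic in $M_d=M_d(\C)$, with its normalized trace $\tau$. We ask
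what these values can say about $d$, and how many quantifiers they need.
Variables range over the operator-norm unit ball. A \emph{$\Sigma_m$-formula}
has the form
\[
 \inf_{\mathbf x_1}\sup_{\mathbf x_2}\inf_{\mathbf x_3}\cdots\psi,
\]
with $m$ alternating blocks of finitely many variables, where $\psi$ is a
continuous function of finitely many traces of $*$-polynomials. The
$\Pi_m$-formulas begin with a supremum instead. We write $M\equiv_mN$ if $M$ and
$N$ have the same $\Sigma_m$-theory, that is, if they give the same value to
each $\Sigma_m$-sentence.

Farah, Hart and Sherman asked whether $\varphi(d)$ always converges
\cite[Question~6.6]{FHS2}. It does for $\Sigma_1$- and $\Pi_1$-sentences
\cite[Remark~6.5]{FHS3}. Alekseev and Thom \cite{AT26} showed that it does not in
general, and that matrix ultraproducts have continuum many theories. Ando and
Goldbring \cite{AG} obtained these results independently, with a divergent
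$\Sigma_3$-sentence. Our first theorem settles the remaining level, and shows
that no effective choice of dimensions restores convergence.

\begin{maintheorem}\label{thm:A}
Let $(d_n)$ be a computable sequence of positive integers tending to infinity.
\begin{enumerate}
\item There is a $\Sigma_2$-sentence $\varphi$ such that each of the equations
$\varphi(d_n)=0$ and $\varphi(d_n)=1$ holds for infinitely many $n$.
\item The tracial ultraproducts of $(M_{d_n})$ have $2^{\aleph_0}$ distinct
$\Sigma_2$-theories.
\end{enumerate}
Both assertions also hold for the groups $U(d_n)$ with the metric
$d_2(u,v)=\|u-v\|_2$, in the language of metric groups.
\end{maintheorem}

The number of blocks is optimal by the result just quoted. Computability cannot
be omitted, since by compactness the full theory converges along some
subsequence.

We deduce Theorem~\ref{thm:A} from a description of what sentences can express.
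For $c>0$, let $\Sigma_m[c]$ be the class of sets $A\subseteq\N$ for which
$s\in A$ is decided in time $O(2^{cs})$ by an alternating multitape Turing
machine with $m$ blocks of quantifiers, the first one existential. Put
$\Sigma_m^{\mathrm E}=\bigcup_c\Sigma_m[c]$. By the theorems of Fagin
\cite{Fagin} and Stockmeyer \cite{Stockmeyer}, $A\in\Sigma_m^{\mathrm E}$ if and
only if $\{2^s:s\in A\}$ is the set of sizes of the finite models of a
second-order $\Sigma^1_m$-sentence in the empty vocabulary.

\begin{maintheorem}\label{thm:B}
Let $m\geq2$.
\begin{enumerate}
\item If $A\in\Sigma_m[c]$ for some $c<1$, and $\varepsilon>0$, there is a
$\Sigma_m$-sentence $\varphi$ such that, for all large $d$,
\[
 \varphi(d)=0\ \text{ if }\log_2d\in A,\qquad
 \varphi(d)=1\ \text{ if }\dist(\log_2d,A)\geq\varepsilon.
\]
\item If $\varphi$ is a $\Sigma_m$-sentence, $\alpha<\alpha'$ and $c>3$, some
$A\in\Sigma_m[c]$ contains every $s$ with $\varphi(2^s)\leq\alpha$ and no $s$
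with $\varphi(2^s)\geq\alpha'$.
\end{enumerate}
In particular, $A\in\Sigma_m^{\mathrm E}$ if and only if there are $k\geq1$ and
a $\Sigma_m$-sentence $\varphi$ such that, for all large $s$, the value
$\varphi(2^{ks})$ is $0$ for $s\in A$ and $1$ for $s\notin A$.
\end{maintheorem}

To compare two ultraproducts, we separate the logarithm of the dimension into
an integer part and a fractional part.

\begin{definition}
A \emph{matrix ultraproduct} is a tracial ultraproduct $M=\prod_\U M_{d_n}$,
where $\U$ is a nonprincipal ultrafilter on $\N$ and $d_n\to_\U\infty$. There
are a unique $\theta_M\in[0,1)$ and integers $s_n$, unique modulo $\U$, with
$\log_2d_n-s_n\to_\U\theta_M$. To this presentation of $M$ we attach
\[
 \mathfrak p_M=\bigl\{A\subseteq\N:\{n:s_n\in A\}\in\U\bigr\},
 \qquad M^{(k)}=\prod_\U M_{d_n}^{\otimes k}.
\]
\end{definition}

The amplification $M^t$, for $t>0$, is the matrix ultraproduct with dimensions
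$\lceil td_n\rceil$.

\begin{maintheorem}\label{thm:C}
Let $M,N$ be matrix ultraproducts and let $m\geq2$.
\begin{enumerate}
\item If $M\equiv_mN$, then $\theta_M=\theta_N$, and $\mathfrak p_M$ and
$\mathfrak p_N$ contain the same sets from $\Sigma_m[c]$ for every $c<1$.
\item If $\theta_M=\theta_N$, and $\mathfrak p_M$ and $\mathfrak p_N$ contain
the same sets from $\Sigma_m[c]$ for some $c>3$, then $M\equiv_mN$.
\item We have $M^{(k)}\equiv_mN^{(k)}$ for all $k\geq1$ if and only if
$\theta_M=\theta_N$ and $\mathfrak p_M$ and $\mathfrak p_N$ contain the same sets
from $\Sigma_m^{\mathrm E}$.
\item The amplifications $M^t$, $t>0$, have pairwise distinct
$\Sigma_2$-theories.
\end{enumerate}
\end{maintheorem}

Thus $\theta_M$, together with the second-order theory of sets of size $2^{s_n}$
along $\U$, is a complete invariant for the sequence of theories of the
$M^{(k)}$. Under CH it is a complete invariant for their isomorphism types,
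because these algebras are then saturated. For a single factor, which is the
subject of \cite[Problem~1]{KE}, we fall short of a complete invariant: we do not
close the gap between the exponents in (1) and (2). Part (4) strengthens the
theorem of \cite{AG} that the amplifications have distinct full theories; for an
explicit family of factors, that theorem was also proved in \cite{AT26}.

The earlier arguments define a group by a distance estimate and then transfer
its definition. Such an estimate asserts that group elements exist, which costs
a third block of quantifiers. We instead impose only universal conditions on a
finite tuple. These force the ambient algebra to embed in an ultraproduct of
standard models. The internality theorem of Alekseev, Liu and Thom \cite{ALT}
then supplies the missing existence statements, and we recover a vector space
$\F_2^r$ with an ordered basis. Universal conditions also suffice to identify
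polynomial-time functions on this space. This lets a sentence run the verifier
of a probabilistically checkable proof.

Several ingredients have precedents. The use of quantum expanders and \cite{ALT}
to recover diagonals comes from \cite{AT26}. Tensor decompositions, and the
detection of powers of two through groups of exponent two, come from \cite{AG}.
Our relations resemble the Pauli braiding test \cite{NV}. We form finite groups
from clusters as in \cite{KT,AT24}, and we use the linearity test and
self-correction of \cite{BLR}. Encoding the moves of an alternating game goes
back to \cite{CFLS}. De Bondt and Thom \cite{DT} have used locally testable codes
to study automorphisms of universal sofic groups.

Convergence of $\Sigma_2$-sentences in unitary groups is stated in
\cite[Section~5]{Lupini}. The lemma on which that statement rests treats
sentences whose outer quantifier binds a single variable. Theorem~\ref{thm:A}
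shows that the conclusion does not extend to tuples.

\medskip

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:frame} recovers the
vector space, and Section~\ref{sec:functions} recovers polynomial-time functions
on it. We prove Theorem~\ref{thm:B} in Section~\ref{sec:games}, and deduce
Theorems~\ref{thm:A} and~\ref{thm:C} in Section~\ref{sec:consequences}.

\section{Spectral gap and universal conditions}\label{sec:prelim}

We often suppress the index $n$. A statement holds for \emph{almost all} points
of a sequence of finite sets if the proportion of exceptions tends to zero along
$\U$. Passing to corners whose traces tend to one does not change a matrix
ultraproduct, and we do this freely.

\subsection{Internal algebras}

A subalgebra of $\prod_\U M_{d_n}$ is \emph{internal} if it is the ultraproduct
$[A_n]$ of unital $*$-subalgebras $A_n\subseteq M_{d_n}$. In that case
$[A_n]'=[A_n']$ and $Z([A_n])=[Z(A_n)]$; see \cite[Lemma~2.1]{AT26}. A finite
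tuple $(u_j)$ of unitaries with commutant $C$ has \emph{spectral gap} if
$\|y-E_Cy\|_2^2\leq L\sum_j\|[u_j,y]\|_2^2$ for some $L$ and all $y$. Every $M_d$
contains a pair with $C=\C$ and $L=2$ \cite[Lemma~3.1(1)]{AT26}, which we call an
\emph{expander pair}. We need two rigidity theorems.

\begin{theorem}[{\cite[Theorem~B]{ALT}}]\label{thm:ALT}
In a tracial ultraproduct of matrix algebras, the commutant of a finite unitary
tuple with spectral gap is internal.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.6]{AD}}]\label{thm:AD}
For every $\eta>0$ there is $\varepsilon>0$ with the following property. If
$\Lambda$ is a countable abelian group and $f:\Lambda\to U(d)$ satisfies
$\|f(gh)-f(g)f(h)\|_2<\varepsilon$ for all $g,h$, then $f$ is uniformly within
$\eta$ of a homomorphism $\Lambda\to U(d)$.
\end{theorem}

The next estimate lets us add a tensor factor to an identity that holds on the
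unit ball.

\begin{lemma}\label{lem:groth}
Let $T$ be a linear map from $M_d$, with the operator norm, to a Hilbert space
$H$. For $y\in M_d\otimes M_e$, the norm of $(T\otimes\id)y$ in
$H\otimes L^2(M_e,\tau)$ is at most $\sqrt2\,\|T\|\,\|y\|$.
\end{lemma}

\begin{proof}
By the noncommutative little Grothendieck inequality \cite[Appendix]{Haagerup},
there are states $\phi,\phi'$ with
$\|Tx\|^2\leq\|T\|^2(\phi(x^*x)+\phi'(xx^*))$. Write $y=\sum_iy_i\otimes w_i$ for
an orthonormal basis $(w_i)$ of $L^2(M_e)$. Now sum the inequality over $x=y_i$,
using $\sum y_i^*y_i=(\id\otimes\tau)(y^*y)$ and
$\sum y_iy_i^*=(\id\otimes\tau)(yy^*)$.
\end{proof}

\subsection{Admissible tuples}

We will not list our universal conditions. It is simpler to impose all those
that hold in the intended models, and to extract finitely many at the end.

\begin{definition}
Fix $k$ and, for each sufficiently large $r$, a tuple $\z_r$ of unitaries in
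$M_{2^{kr}}$, whose length does not depend on $r$. We call these tuples and
algebras \emph{standard}. A tuple $\z$ of contractions in a matrix ultraproduct
$M$ is \emph{admissible} if every nonnegative $\Pi_1$-formula that vanishes at
all the standard tuples also vanishes at $\z$.
\end{definition}

\begin{lemma}\label{lem:embed}
If $\z$ is admissible, then $M$ has a trace-preserving embedding into an
ultraproduct $\wt M$ of standard algebras, over some index set, which sends $\z$
to the class of the standard tuples.
\end{lemma}

\begin{proof}
Suppose that $\psi\geq0$ is quantifier-free and that $\psi(\z,\mathbf y)=0$ for
some $\mathbf y$ in $M$. If $\psi(\z_r,\cdot)\geq\eta>0$ for all $r$, the formula
$\sup_{\mathbf y}\max\{\eta-\psi,0\}$ contradicts admissibility. Hence any finite
set of moments of $(\z,\mathbf y)$ can be approximated in a standard algebra, with
$\z_r$ in place of $\z$. Take an ultraproduct over these finite requirements.
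\end{proof}

We always regard $M$ as a subalgebra of $\wt M$. A sequence of linear maps on the
standard algebras is \emph{explicit} if it can be approximated in the
$L^2$-operator norm, uniformly in $r$, by fixed convex combinations of
conjugations by words in $\z_r$. Compositions of explicit maps are explicit, and
the map that an explicit sequence induces on $\wt M$ preserves $M$.

If a subtuple $(u_1,\dots,u_h)$ has spectral gap uniformly in $r$, the
expectation onto its commutant is explicit. Indeed, it is the limit of the powers
of
\begin{equation}\label{eq:lazy}
 y\longmapsto\frac y2+\frac1{4h}\sum_j(u_jyu_j^*+u_j^*yu_j).
\end{equation}
In particular, the subtuple has spectral gap in every von Neumann subalgebra of
$\wt M$ that contains it.

\subsection{Corners and unitary groups}

Two changes of setting preserve the number of quantifier blocks.

\begin{lemma}\label{lem:translate}
Let $m\geq2$, let $\varphi$ be a $\Sigma_m$-sentence, and let $\eta>0$.
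\begin{enumerate}
\item For nonempty compact $J\subseteq(0,1]$, there is a $\Sigma_m$-sentence
$\varphi_J$ whose value in each $\mathrm{II}_1$ factor $M$ is within $\eta$ of
$\inf_{t\in J}\varphi^{M^t}$.
\item There is a $\Sigma_m$-sentence of metric groups whose value in each $U(d)$
is within $\eta$ of $\varphi(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), replace each variable $x$ by $pxp$ and the unit by $p$, and divide
traces by $\max\{\tau(p^*p),\min J\}$. Add the penalty
$K(\|p-p^*p\|_2+\dist(\tau(p^*p),J))$ and take the infimum over $p$. A contraction
with small penalty is close to a projection with trace in $J$. By uniform
continuity, a large $K$ gives the assertion.

For (2), write each contraction as the mean of two unitaries. For a word $w$ we
have $\operatorname{Re}\tau(w)=1-d_2(w,1)^2/2$ and
$\operatorname{Im}\tau(w)=-\operatorname{Re}\tau(iw)$. Replace the scalar $i$ by a
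new variable $v$ in the first block, and add the penalty
$K(d_2(v^4,1)+2-d_2(v^2,1)+\sup_ud_2(uv,vu))$. A unitary with small penalty is
close to a scalar with square $-1$. The choices $v=i$ and $v=-i$ give the same
value, by entrywise complex conjugation. The supremum joins the second block.
\end{proof}

We may also compose a $\Sigma_m$-formula with a continuous nondecreasing
function. We refer to this as \emph{thresholding}; it turns separated ranges of
values into the values $0$ and $1$.

\section{Recovering the standard frame}\label{sec:frame}

Fix $k\geq3$, and let $M_{2^{kr}}$ act on functions of
$(x_0,\dots,x_{k-1})\in(\F_2^r)^k$. We call the tensor factors \emph{legs}. From
now on the standard tuples contain the following \emph{frame}, where $i\neq j$:
\begin{itemize}
\item an expander pair $\mathbf u_i$ on leg $i$;
\item the operator $h_{ij}=h_{ji}$ of multiplication by $(-1)^{x_i\cdot x_j}$;
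\item the permutation matrix $V_{ij}$ of the substitution $x_j\mapsto x_j+x_i$.
\end{itemize}
Let $\z$ be admissible in $M=\prod_\U M_{d_n}$. For a set $I$ of legs, let
$\wt B_I\subseteq\wt M$ be the ultraproduct of the algebras of operators on the
legs in $I$, and let $\wt D_I$ be the ultraproduct of their diagonals. We write
$E_I$ for the expectation onto $\wt B_I$, and $\hat l$ for the set of legs other
than $l$.

The tuple $(\mathbf u_j)_{j\notin I}$ has spectral gap and commutant $\wt B_I$,
so $E_I$ is explicit. Let $P_i$ delete the matrix entries that are off-diagonal
in leg $i$. Orthogonality of characters gives
\begin{equation}\label{eq:h}
 E_{\hat l}(h_{il}yh_{il})=P_iy,\qquad
 \|[y,h_{il}]\|_2^2=2\|y-P_iy\|_2^2
 \qquad(y\in\wt B_{\hat l},\ i\neq l).
\end{equation}
Hence the expectation onto $\wt D_I$ is explicit whenever $I$ omits a leg. For
distinct $i,j,l$, we also have
\begin{equation}\label{eq:V}
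 V_{ij}h_{il}=h_{il}V_{ij},\qquad V_{ij}h_{jl}=h_{il}h_{jl}V_{ij}.
\end{equation}

\subsection{Legs and diagonals}

We first show that $M$ has a tensor decomposition of its own which is compatible
with that of $\wt M$.

\begin{lemma}\label{lem:legs}
After passing to corners with traces tending to one, we can write
$M=\prod_\U\bigotimes_iB(\ell^2X_{i,n})$ with finite sets $X_{i,n}$, so that the
following holds. If $B_I$ and $D_I$ are the internal algebras of all operators
and of diagonal operators on the legs in $I$, then
\[
 M\cap\wt B_I=B_I,\qquad M\cap\wt D_I=D_I
\]
for every proper subset $I$ of the legs. Each $h_{ij}$ belongs to $D_{\{i,j\}}$.
\end{lemma}

\begin{proof}
Put $N_i=M\cap\wt B_{\{i,\dots,k-1\}}$. This algebra contains $\mathbf u_j$ for
$j\geq i$ and commutes with $\mathbf u_j$ for $j<i$. Its center commutes with
every $\mathbf u_j$, so $N_i$ is a factor.

Suppose that $N_i$ has been presented as an ultraproduct of matrix algebras, as
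$N_0=M$ is. By Theorem~\ref{thm:ALT}, the subfactor
$N_{i+1}=N_i\cap\{\mathbf u_i\}'$ is internal in $N_i$. Its center is trivial, so
its coordinate models have minimal central projections with traces tending to
one. After cutting by these, we have
$N_i=\prod_\U B(\ell^2X_{i,n})\otimes M_{e_n}$ and $N_{i+1}=[1\otimes M_{e_n}]$.
Induction gives the tensor decomposition.

The pair $\mathbf u_i$ lies in $N_i\cap N_{i+1}'=B_{\{i\}}$. Thus $B_I$ commutes
with $\mathbf u_j$ for $j\notin I$, so $B_I\subseteq\wt B_I$. Conversely,
$M\cap\wt B_I$ commutes with $B_{I^c}\subseteq\wt B_{I^c}$, and so lies in $B_I$.

To choose the bases, put $A_i=M\cap\wt D_{\{i\}}$ and take $l\neq i$. By
\eqref{eq:h}, $A_i$ is the commutant of the tuple consisting of $h_{il}$ and the
$\mathbf u_j$ with $j\neq i$, and this tuple has spectral gap. So $A_i$ is
internal, and it has abelian coordinate models. Let $\Lambda_n$ be the finite
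group of self-adjoint unitaries in these models. Since $A_i\subseteq B_{\{i\}}$,
the distance from elements of $\Lambda_n$ to the unitary group of leg $i$ tends to
zero uniformly. Apply Theorem~\ref{thm:AD} to a nearest-point map, and
diagonalize the resulting representation. With this choice of the basis
$X_{i,n}$, we have $A_i\subseteq D_{\{i\}}$.

Next we show that $h_{ij}$ is diagonal. Take $l\neq i,j$, choose lifts of
$h_{il}$ on the legs $i,l$, and define
\[
 T_n(y)=(1-E_{\mathrm{diag}})(\id\otimes\tau)\bigl(h_{il,n}(y\otimes1)h_{il,n}\bigr)
 \qquad(y\in B(\ell^2X_{i,n})).
\]
By \eqref{eq:h} and the inclusion $A_i\subseteq D_{\{i\}}$, these maps induce
zero on $B_{\{i\}}$. Hence $\|T_n\|_{\infty\to2}\to_\U0$, and
Lemma~\ref{lem:groth} shows that $T_n\otimes\id$ induces zero on $B_{\{i,j\}}$.
Since $h_{ij}$ commutes with $h_{il}$, its image under this map is its
off-diagonal part in leg $i$. So that part vanishes, and the same holds in leg
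$j$.

Finally, if $l\notin I$, then $D_I$ commutes with all the $h_{il}$, and
\eqref{eq:h} gives $D_I\subseteq\wt D_I$. The algebra $M\cap\wt D_I$ is abelian and
contained in $B_I$, in which $D_I$ is maximal abelian. Thus they are equal.
\end{proof}

The expectations onto $\wt B_I$ and $\wt D_I$ preserve $M$, so they restrict to
the expectations onto $B_I$ and $D_I$. We put $D=D_{\hat0}$ and
$\wt D=\wt D_{\hat0}$.

\subsection{Recovering the addition}

The rows of $h_{i0}$ will form a separated set that is almost closed under
multiplication. The following counting argument turns such a set into a group.

\begin{lemma}\label{lem:group}
Let $\Gamma$ be an abelian group of exponent two with an invariant metric
$\delta$, and let $0<\varepsilon<10^{-3}$. Let $C_1,\dots,C_l\subseteq\Gamma$,
where $l\geq2$, be nonempty, finite and $1/3$-separated. Suppose that, for
$i\neq j$, the product $cc'$ is within $\varepsilon$ of $C_j$ for all but a
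proportion $\varepsilon^2$ of the pairs $(c,c')\in C_i\times C_j$. Then there are
a finite $\F_2$-vector space $G$ and a map $\rho:G\to\Gamma$ such that:
\begin{enumerate}
\item $\delta(\rho(x),\rho(y))\geq1/4$ for $x\neq y$, and
$\delta(\rho(x)\rho(y),\rho(x+y))\leq14\varepsilon$ for all $x,y$;
\item $|C_i|=(1+O(\varepsilon))|G|$, and all but a proportion $\varepsilon$ of
$C_i$ lies within $5\varepsilon$ of $\rho(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translating by a suitable $c'$ and rounding injects all but a proportion
$\varepsilon^2$ of $C_i$ into $C_j$. Hence $|C_j|\geq(1-\varepsilon^2)|C_i|$. Put
$N=|C_1|$. For $\eta\leq1/30$, call $g\in\Gamma$ \emph{$\eta$-stable} if $gc$ is
within $\eta$ of $C_1$ for at least $(1-\eta)N$ elements $c\in C_1$. We use three
facts.
\begin{itemize}
\item[(a)] Rounding $gc$ defines a partial injection of $C_1$. So the product of
an $\eta$-stable element and an $\eta'$-stable element is $(\eta+\eta')$-stable.
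\item[(b)] Two $\eta$-stable elements are within $2\eta$ of each other or more
than $1/4$ apart, as one sees by applying them to a common good $c$.
\item[(c)] A $1/4$-separated set of $\eta$-stable elements has at most
$N/(1-\eta)$ members. Indeed, each member is within $\eta$ of $cc'$ for at least
$(1-\eta)N$ pairs in $C_1^2$, and no pair serves two members.
\end{itemize}

Let $S$ be the set of $\varepsilon$-stable elements of $C_2$. Markov's inequality
gives $|S|\geq(1-\varepsilon)|C_2|\geq(1-2\varepsilon)N$. If $g$ is
$4\varepsilon$-stable, then (c) shows that some point of $gS$ is at distance less
than $1/4$ from $S$. By (b), $g$ is within $10\varepsilon$ of a product $ss'$ with
$s,s'\in S$, and this product is $2\varepsilon$-stable.

Let $G$ be a maximal $1/4$-separated set of $2\varepsilon$-stable elements that
contains the identity, and let $\rho$ be the inclusion. Every
$2\varepsilon$-stable element is within $4\varepsilon$ of $G$. Thus the product of
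two elements of $G$ is within $14\varepsilon$ of a unique element of $G$, which we
call their sum. The two triple sums differ by at most $56\varepsilon$, so they
coincide. Hence $G$ is an abelian group of exponent two, and
$|S|\leq|G|\leq N/(1-2\varepsilon)$.

The set $S$ lies within $4\varepsilon$ of $G$. For $i\neq2$, all but a proportion
$\varepsilon$ of the elements $c\in C_i$ induce, by rounding, a partial injection
of $C_2$ whose domain has density at least $1-\varepsilon$. This injection sends
some $s\in S$ to some $s'\in S$. Then $c$ is within $\varepsilon$ of $ss'$, and so
within $5\varepsilon$ of $G$.
\end{proof}

We can now recover the dimension and the action of the frame on $D$. Part (3)
below allows us to compare translations in $M$ with translations in $\wt M$.

\begin{proposition}\label{prop:frame}
After changing the bases on negligible sets, we may assume that
$X_{1,n}=\dots=X_{k-1,n}=G_n$ is an $\F_2$-vector space, of dimension $r_n$, and
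that the following hold.
\begin{enumerate}
\item $d_n/2^{kr_n}\to_\U1$.
\item For distinct $i,j\geq1$, conjugation by $V_{ij}$ acts on $D$ as the
substitution $x_j\mapsto x_j+x_i$.
\item Let $1\leq a<j$, let $b_n:G_n^a\to G_n$ be any maps, and let $y_b\in M$ be
the permutation unitary of $x_j\mapsto x_j+b(x_1,\dots,x_a)$. Then conjugation by
$y_b$ acts on $\wt D$ as a substitution $x_j\mapsto x_j+\tilde b(x_1,\dots,x_a)$,
for some coordinate maps $\tilde b$ in the standard models.
\end{enumerate}
\end{proposition}

\begin{proof}
Represent $h_{i0}$ by a function $X_i\times X_0\to\{\pm1\}$. Its rows $\rho_i(x)$
lie in $\Gamma=\{\pm1\}^{X_0}$, which we give the normalized Hamming metric
$\delta$. Choose a maximal matching of pairs in $X_i$ whose rows are at distance
less than $1/3$. Suppose that the corresponding involution $\sigma$ moves a
proportion $\mu$ of the points. Then \eqref{eq:h} gives
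\[
 2\mu+o(1)=\|[\sigma,h_{i0}]\|_2^2
 =4\,\mathbb E_x\,\delta(\rho_i(x),\rho_i(\sigma x))\leq\tfrac43\mu.
\]
So $\mu\to_\U0$. After we delete the matched points, $\rho_i$ is injective and its
image $C_i$ is $1/3$-separated.

Lift $V_{ij}$ to unitaries on $\ell^2(X_i\times X_j)$. The normalized squared
moduli of their entries define a probability measure on pairs
$((x,y),(x',y'))$, with uniform marginals. For this measure, \eqref{eq:V} says that
\begin{equation}\label{eq:coupling}
 \mathbb E\,\delta(\rho_i(x'),\rho_i(x))\to_\U0,\qquad
 \mathbb E\,\delta(\rho_j(y'),\rho_i(x)\rho_j(y))\to_\U0.
\end{equation}
Hence Lemma~\ref{lem:group} applies to $C_1,\dots,C_{k-1}$, with
$\varepsilon\to_\U0$. Rounding rows to $\rho(G)$ identifies almost all of each
$X_i$, $i\geq1$, with almost all of $G$. We may therefore replace $X_i$ by $G$ and
$\rho_i$ by $\rho$. Running the same argument with leg $1$ in place of leg $0$
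gives $|X_0|/|X_2|\to_\U1$, which proves (1). By \eqref{eq:coupling} and
Lemma~\ref{lem:group}(1), the measure concentrates on $(x',y')=(x,x+y)$. This
proves (2).

For (3), write $x=(x_1,\dots,x_a)$. The unitary $y_b$ lies in
$B_{\{1,\dots,a,j\}}$ and commutes with $h_{10},\dots,h_{a0}$. By \eqref{eq:h}, it
has representatives $\sum_xe_{xx}\otimes y_x$ in the standard algebras, with $y_x$
unitary on leg $j$. Define a probability vector on $\F_2^r$ by
$p_x(v)=2^{-r}\sum_w|y_x(w+v,w)|^2$. In a standard algebra,
$E_{\hat\jmath}(y_bh_{j0}y_b^*h_{j0})$ is the function
$(x,x_0)\mapsto\sum_vp_x(v)(-1)^{v\cdot x_0}$. Its squared $2$-norm is
$\mathbb E_x\sum_vp_x(v)^2$.

In $M$, on the other hand, Lemma~\ref{lem:group}(1) shows that
$y_bh_{j0}y_b^*h_{j0}$ is the function $\rho(b(x))(x_0)$. This is a unitary in
$B_{\hat\jmath}$, so the squared norm above tends to one. Let $\tilde b(x)$
maximize $p_x$. Then $\mathbb E_x\,p_x(\tilde b(x))\to1$, so $y_b$ is
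asymptotically supported on the graph of the required substitution.
\end{proof}

\section{Recovering polynomial-time functions}\label{sec:functions}

We divide the nonzero legs into \emph{data legs} $1,\dots,a$, carrying
$x=(x_1,\dots,x_a)$, and the remaining \emph{work legs}. A \emph{form} of arity
$p\geq0$ on a vector space $G$ is a function $W(x;w_1,\dots,w_p)\in\F_2$ that is
multilinear in the $w_i\in G$ for each $x\in G^a$. We record it by the diagonal
unitary $(-1)^W$, placing the $w_i$ on the first $p$ work legs.

\subsection{Transfer of multilinear statements}

A \emph{test sentence} is a statement $\forall\mathbf b\,\exists t,t'\ \Phi$ about
$x$. Its variables range over $G$, and $\Phi$ is a Boolean combination of
equations $W(x;\dots)=0$ whose arguments are taken from $\mathbf b$, $t$, $t'$ and
$x_1,\dots,x_a$. Although the metric ignores small sets, it can control test
sentences exactly in the variables $\mathbf b$.

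\begin{lemma}\label{lem:transfer}
Suppose that the standard tuples record finitely many forms of arity at most $p$,
and that there are at least $p+2$ work legs. Let $\z$ be admissible.
\begin{enumerate}
\item The corresponding entries of $\z$ record forms on $G_n$. These can be taken
independent of $x$ if the standard forms are.
\item A test sentence that holds for all $x$ in all the standard models holds for
almost all $x\in G_n^a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:legs}, each of these entries is a $\pm1$-valued function on the
same legs as in the standard model. By Proposition~\ref{prop:frame}(2), words in
the $V_{ij}$ implement the same additions and permutations of legs on $D$ and on
$\wt D$. Additivity in one argument, which involves one spare work leg, is thus an
equation in $\z$, and it holds in $M$.

Fix $x$ for which $f=W(x;\cdot)$, of arity $p$ say, fails each additivity equation
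with probability at most $\varepsilon$. For $\mathbf v,\mathbf w\in G^p$, put
\[
 \partial_{\mathbf v}f(\mathbf w)=\sum_{S\subseteq\{1,\dots,p\}}f(\mathbf w+\mathbf v_S),
\]
where $\mathbf v_S$ retains the coordinates in $S$ and is zero elsewhere. In any
one argument, $f(w+v)+f(w')$ and $f(w'+v)+f(w)$ both equal $f(w+w'+v)$, except with
probability $2\varepsilon$. So resampling one coordinate of $\mathbf w$ changes
$\partial_{\mathbf v}f(\mathbf w)$ with probability at most $2^p\varepsilon$.
Consequently, for \emph{every} $\mathbf v$, the function $\partial_{\mathbf v}f$
takes one value $f^\sharp(\mathbf v)$ with probability at least
$1-p2^p\varepsilon$. In each argument we have
$\partial_{v+v'}f(w)=\partial_vf(w)+\partial_{v'}f(w+v)$, so $f^\sharp$ is
multilinear once $3p2^p\varepsilon<1$. For random $\mathbf v$ and $\mathbf w$,
additivity gives $\partial_{\mathbf v}f(\mathbf w)=f(\mathbf v)$ except with
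probability $2^p\varepsilon$. Thus $f^\sharp$ is close to $f$. We replace $f$ by
$f^\sharp$ for almost all $x$, and by zero for the others. This proves (1).

For (2), suppose that the sentence fails on a set $Y\subseteq G_n^a$ whose density
has a positive limit. Choose maps $\mathbf b(x)$ that give counterexamples for
$x\in Y$. Let $\tilde{\mathbf b}$ be the maps provided by
Proposition~\ref{prop:frame}(3) for one work leg. Conjugating by a transposition of
legs, we obtain unitaries that translate any given work leg by $b_i(x)$ on $D$,
and by $\tilde b_i(x)$ on $\wt D$.

Place $t,t'$ on two work legs and $\mathbf w$ on $p$ others. A form satisfies
$W(x;\mathbf v)=\partial_{\mathbf v}W(x;\mathbf w)$ identically. Hence, for
arguments $\mathbf v$ taken from $\mathbf b(x),t,t',x_1,\dots,x_a$, the function
$(-1)^{W(x;\mathbf v)}$ is a product of conjugates of $(-1)^W$ by words in the
$V_{ij}$ and the translation unitaries. The same product, evaluated in $\wt D$,
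gives the standard form with $\tilde{\mathbf b}$ in place of $\mathbf b$. So a
single projection $\chi$ represents the indicator of $\Phi(x,\mathbf b(x),t,t')$ in
$D$, and that of $\Phi(x,\tilde{\mathbf b}(x),t,t')$ in $\wt D$.

For each $x$ in a standard model, the latter indicator is a nonzero function of
$(t,t')$. It is a polynomial over $\F_2$ of degree at most some $\Delta$ that
depends only on $\Phi$ and the arities. Such a polynomial is nonzero on a
proportion at least $2^{-\Delta}$ of its domain. Therefore
$E_{\{1,\dots,a\}}(\chi)\geq2^{-\Delta}$. But this function vanishes on $Y$, a
contradiction.
\end{proof}

\subsection{Bases and computations}

A form is the same thing as a relation on a basis. Once we have recovered a basis,
we can therefore record computation tableaux by forms.

\begin{proposition}\label{prop:functions}
For every $c_0$ there is $e$ with the following property. Suppose that there are
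at least $e$ work legs and any number $a$ of data legs. Let $F_1,\dots,F_l$ be
functions $(\F_2^r)^a\to\{\pm1\}$, defined for all large $r$ and computable in time
$O(r^{c_0})$. Then one can add the $F_i$ and finitely many further unitaries to the
frame, so that for every admissible $\z$ there are linear identifications
$G_n=\F_2^{r_n}$ under which the $F_i$ represent the corresponding entries of $\z$.
\end{proposition}

The conclusion persists if we add more entries to the standard tuples.

\begin{proof}
We record the following forms, which do not depend on $x$:
\[
 \beta(v,w)=\sum_iv_iw_i,\qquad \mu(u,v,w)=\sum_iu_iv_iw_i,\qquad
 \lambda(v,w)=\sum_{i<j}v_iw_j.
\]
The first is recorded by $h_{a+1,a+2}$. We use the same letters for the forms on
$G_n$ given by Lemma~\ref{lem:transfer}(1). A test sentence involving only these
forms transfers exactly, for $\U$-almost all $n$.

The form $\beta$ is nondegenerate on $G_n$. Otherwise translation of leg $a+1$ by a
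nonzero vector would commute with $h_{a+1,a+2}$, and so would be diagonal by
\eqref{eq:h}. Define a bilinear product by $\beta(uv,w)=\mu(u,v,w)$. Symmetry of
$\beta$ and $\mu$ transfers, as does the identity $\mu(u,u,w)=\beta(u,w)$.
Associativity is the test sentence saying that, for all $b_1,\dots,b_6$,
\begin{multline*}
 \forall t\,\bigl[\beta(b_5,t)=\mu(b_1,b_2,t)\text{ and }\beta(b_6,t)=\mu(b_2,b_3,t)\bigr]\\
 \Longrightarrow\ \mu(b_5,b_3,b_4)=\mu(b_1,b_6,b_4).
\end{multline*}
Thus $G_n$ is a finite Boolean ring, and its atoms form a basis. Distinct atoms
$u,v$ satisfy $\beta(u,v)=\mu(u,v,u)=\beta(uv,u)=0$, and nondegeneracy then gives
$\beta(u,u)=1$. So $\beta$ and $\mu$ have their standard expressions in this basis.

Both in $G_n$ and in the standard model, $b$ is an atom if and only if
\[
 \beta(b,b)=1\quad\text{and}\quad
 \forall t,t'\ \ \mu(b,t,t')=\beta(b,t)\beta(b,t').
\]
We identify relations on the atoms with their multilinear extensions. Equality of
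atoms is then $\beta$, and $x_i$ gives the unary relation $\beta(x_i,\cdot)$. Every
universal first-order statement about these relations becomes a test sentence. So
does a statement $\forall\mathbf i\,\exists j\,R(\mathbf i,j)$, since for a tuple
$\mathbf b$ of atoms a suitable $j$ exists exactly when $R(\mathbf b,t)=1$ for some
vector $t$. In particular, $\lambda$ linearly orders the atoms of $G_n$. This gives
the identification $G_n=\F_2^{r_n}$.

We finish with the tableau construction from the proof of Fagin's theorem
\cite{Fagin}. Compute the $F_i$ by a one-tape machine that reads $x_1,\dots,x_a$ on
parallel tracks. For large $r$ it uses time and space at most $r^{c_1}$, where the
integer $c_1$ depends only on $c_0$. Index times and cells by $c_1$-tuples of atoms.
For each tape symbol and each state, introduce a relation of arity $2c_1$, depending
on $x$. Introduce also the successor and endpoint relations of the order. These are
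specified by universal axioms and by axioms of the form
$\forall\mathbf i\,\exists j\,R(\mathbf i,j)$ with $R$ of arity at most two.
Further universal axioms describe the initial configuration and the transitions, and
say that the output agrees with given relations of arity zero. We record the latter
by the $F_i$.

Add all these forms to the standard tuples. Their arities are bounded in terms of
$c_0$ alone, which determines $e$. By Lemma~\ref{lem:transfer}(2), the axioms hold
for almost all $x\in G_n^a$. For those $x$ they force the correct outputs.
\end{proof}

\section{Sentences and alternating computations}\label{sec:games}

\subsection{A game with a local test}

We use Mie's probabilistically checkable proofs of proximity, which refine those of
\cite{BGHSV}.

\begin{theorem}[{\cite[Theorem~1]{Mie}}]\label{thm:mie}
Let $L$ be a language of pairs $(u,y)$ in $\mathrm{NTIME}(T)$, with $T$
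nondecreasing, and let $\delta>0$. There is a randomized verifier, which receives
$u$ and $|y|$ and has oracle access to $y$ and to a proof, with the following
properties. Here $T$ stands for $T(|u|+|y|)$.
\begin{enumerate}
\item It uses $\log_2T+O(\log\log T)$ random bits, makes $O(1)$ queries, and runs
in time polynomial in $|u|$, $\log|y|$ and $\log T$. The proof has length
$T(\log T)^{O(1)}$.
\item If $(u,y)\in L$, some proof is always accepted.
\item If $y$ differs in more than $\delta|y|$ places from every $y'$ of the same
length with $(u,y')\in L$, then every proof is rejected with probability at least
$1/2$.
\end{enumerate}
\end{theorem}

Since the number of queries is bounded, we may assume that they are nonadaptive.

We also need error-correcting codes. For each $\eta>0$ there are $\delta_0>0$ and
binary codes of length $N=O(n)$, for messages of length $n$, such that encoding and
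the correction of $\delta_0N$ errors take time $O(n^{1+\eta})$. To obtain them, take
a fixed large tensor power of an asymptotically good linear code with
polynomial-time algorithms \cite{Justesen}, and decode along one axis at a time. We
let the decoder return some message on every input.

\begin{lemma}\label{lem:game}
Let $A\in\Sigma_m[c]$ with $c<1$. There are $c'<1$, $c_0$ and a power of two $q$
such that the following holds for all large $s$. From a string $\xi$ of at most
$c's$ random bits, one can compute in time $O(s^{c_0})$ a set
$P_\xi\subseteq\{\pm1\}^q$ and queries
\[
 \iota(\xi,j)\in\{1,\dots,m\},\qquad Q(\xi,j)\in\{0,1\}^s\qquad(1\leq j\leq q).
\]
Two players alternately choose functions $y_1,\dots,y_m:\{0,1\}^s\to\{\pm1\}$, and
the test accepts $\xi$ if $\bigl(y_{\iota(\xi,j)}(Q(\xi,j))\bigr)_j\in P_\xi$. Call
the player who moves last the prover. If $m$ is odd and $s\in A$, or if $m$ is even
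and $s\notin A$, the prover can force acceptance of every $\xi$. Otherwise the
opponent can force rejection of at least half of the $\xi$.
\end{lemma}

\begin{proof}
Choose a rational $c_1>c$, and $\eta>0$ and $c'$, with $c_1(1+\eta)<c'<1$. The
machine for $A$ defines a game in which the players alternately choose strings
$w_1,\dots,w_m$ of length $2^{\lceil c_1s\rceil}$. The winner can be determined in
linear time, and the first player has a winning strategy exactly when $s\in A$.

Encode these strings by words of length $N$ as above. Let $L$ consist of the pairs
$(1^s,y_1\cdots y_m)$ in which the prover's words are codewords and the decoded
messages form a win for the prover. Apply Theorem~\ref{thm:mie} with
$T(n)=O(n^{1+\eta})$ and $\delta=\delta_0/m$. In the new game, the $i$th word
occupies the first $N$ positions of the $i$th function, and the proof follows in the
last function. For large $s$ there is enough room, and at most $c's$ random bits are
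used. We pad the number of queries to a power of two.

The winner of the original game decodes the other player's words and replies with
encodings of winning moves. If this is the prover, the resulting pair lies in $L$,
and the prover appends a correct proof. Suppose that it is the opponent, and that
$(1^s,y')\in L$ with $y'$ within distance $\delta_0N$ of the words played. For each
$i$, one of $y_i,y_i'$ is a codeword, so both decode to the same message. These
messages would be a win for both players. Hence there is no such $y'$, and
Theorem~\ref{thm:mie}(3) applies.
\end{proof}

\subsection{Running the test in a matrix algebra}

The queries need not be uniformly distributed. We therefore represent $y_i$ by
$y_i\circ Q$, and we must recognize the functions that factor through $Q$.

\begin{proposition}\label{prop:theta}
Let $m\geq2$ and $A\in\Sigma_m[c]$ with $c<1$. There is $k\geq3$ such that, for each
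$0\leq\nu<k$, there are standard tuples containing the frame and a
$\Sigma_m$-formula $\Theta$ with values in $[0,1]$, such that:
\begin{enumerate}
\item $\Theta(\z_r)=0$ whenever $kr+\nu\in A$;
\item if $\z$ is admissible and $\Theta(\z)<1$, then $kr_n+\nu\in A$ for
$\U$-almost all $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the data of Lemma~\ref{lem:game}. Increase $c_0$ so that strings of length $s$
can be encoded in time $O(s^{c_0})$, and let $e$ be given by
Proposition~\ref{prop:functions}. Choose $k$ with $k-e-3>c'k$, and put $a=k-e-1$ and
$s=kr+\nu$. For large $r$, the legs $1,\dots,a-2$ have room for $\xi$. We regard all
their bits as $\xi$, and read $j$ from the first $\log_2q$ bits of $x_{a-1}$. Thus
$Q$ is a function on the legs in $I=\{1,\dots,a-1\}$.

Encode the address $Q(\xi,j)$ by a good code, padded so that its length is a power
of two. Let $g(x)\in\{\pm1\}$ be the symbol of this codeword at the position named by
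the initial bits of $x_a$. Apply Proposition~\ref{prop:functions} to $g$ and to the
finitely many bits that describe $j$, $\iota(\xi,j)$ and $P_\xi$. Finally, add to the
standard tuple two unitaries $v_1,v_2$ on the legs in $I$, namely the direct sums of
expander pairs over the fibers of $Q$.

In a standard algebra, let $R$ be the algebra of operators on the legs in $I$ that
are block diagonal for the fibers of $Q$. Its center $F$ consists of the functions of
$Q$. The pair $(v_1,v_2)$ has spectral gap in $R$, with relative commutant $F$. The
expectation onto $F$ is explicit: apply the expectation onto the diagonal of these
legs, followed by high powers of \eqref{eq:lazy} for $(v_1,v_2)$. Distinct addresses
have codewords that differ in a fixed positive proportion of the positions. So there
is a constant $K$ such that, for all $y$ on these legs,
\begin{equation}\label{eq:blocks}
 \|y-E_Ry\|_2^2\leq K\|[y,g]\|_2^2.
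\end{equation}

Now let $\z$ be admissible, and let $\wt R,\wt F\subseteq\wt M$ be the ultraproducts
of these algebras. By Proposition~\ref{prop:functions}, the entry $g$ of $\z$ is
represented in $M$ by the correct function for $s_n=kr_n+\nu$. Let $R_M$ and $F_M$ be
the internal algebras of $M$ defined as above from the query map for $s_n$. Applying
\eqref{eq:blocks} in both ultraproducts gives
\[
 R_M=B_I\cap\{g\}'=M\cap\wt R.
\]
In particular, $v_1,v_2\in R_M$. Since $\wt F=Z(\wt R)=\wt R\cap\{v_1,v_2\}'$, we
obtain
\[
 F_M=Z(R_M)\subseteq R_M\cap\{v_1,v_2\}'=M\cap\wt F\subseteq Z(R_M).
\]
Thus the explicit expectation onto $\wt F$ restricts to the expectation onto $F_M$.

We rewrite the game in terms of these algebras. The players choose $\pm1$-valued
functions $f_i=y_i\circ Q$ in $F$. With the last move, the prover also chooses
$\pm1$-valued functions $\omega_1,\dots,\omega_q$ of $\xi$, which state the answers to
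the queries. Put
\[
 \ell=\Pr_{\xi,j}\bigl[\,\omega(\xi)\notin P_\xi\ \text{ or }\
 \omega_j(\xi)\neq f_{\iota(\xi,j)}(\xi,j)\,\bigr].
\]
In the first case of Lemma~\ref{lem:game}, the prover can force $\ell=0$. In the
second, the opponent can force $\ell\geq1/(2q)$. Let the payoff be $\ell$ for odd $m$,
and $1/(2q)-\ell$ for even $m$, and let the first player minimize it. The value of the
game is then at most $0$ for $s\in A$, and at least $1/(2q)$ for $s\notin A$.

The event defining $\ell$ is a fixed Boolean function of the $f_i$, the $\omega_j$
and entries of $\z$. Using its multilinear extension, we write the payoff as the trace
of a fixed polynomial. We now allow functions with values in $[-1,1]$. For each
function $f$ chosen, we add $\tau(1-f^2)$ to the payoff if the minimizing player chose
it, and subtract this amount otherwise. Before these penalties, the payoff is
$1$-Lipschitz in each variable for the $L^1$-norm, and
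$\|f-\operatorname{sgn}f\|_1\leq\tau(1-f^2)$, where $\operatorname{sgn}0=1$. Backward
induction shows that the value is unchanged.

Parametrize the moves by $E_F(\operatorname{Re}y)$ and by the expectation of
$\operatorname{Re}y$ onto the diagonal of the legs $1,\dots,a-2$, where $y$ is an
arbitrary contraction. In $M$, these ranges are the self-adjoint unit balls of $F_M$
and $D_{\{1,\dots,a-2\}}$. By \L o\'s's theorem, the value of the game in $M$ is the
ultralimit of the values of the finite games for $s_n$. Both expectations are explicit.
Replacing them by sufficiently good fixed approximations gives a $\Sigma_m$-formula in
$\z$ that is within $1/(8q)$ of this value, for all standard and all admissible tuples.
Thresholding gives $\Theta$.
\end{proof}

It remains to replace admissibility by a single formula. Since $m\geq2$, this formula
can be absorbed into the second block.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
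For (1), take $k$ from Proposition~\ref{prop:theta} and fix $\nu$. Choose a sequence
$(\gamma_i)$ that is uniformly dense among the nonnegative $\Pi_1$-formulas vanishing
at the standard tuples. The sentence
\[
 \psi_n=\inf_{\z}\ \min\Bigl\{1,\ 2\max\bigl\{\Theta(\z),\,n\gamma_1(\z),\dots,n\gamma_n(\z)\bigr\}\Bigr\}
\]
is equivalent to a $\Sigma_m$-sentence. It vanishes in dimension $2^{kr}$ whenever $r$
is large and $kr+\nu\in A$.

We claim that, for some $n$, it equals one in every dimension $d\geq n$ with
$\dist(\nu+\log_2d,A)\geq\varepsilon/2$. Otherwise, choose a counterexample $d_n$ for
each $n$, together with a tuple witnessing $\psi_n(d_n)<1$. The class $\z$ of these
tuples in $\prod_\U M_{d_n}$ is admissible, and $\Theta(\z)\leq1/2$. By
Propositions~\ref{prop:frame}(1) and~\ref{prop:theta}(2), we have
$\log_2d_n-kr_n\to_\U0$, and $kr_n+\nu\in A$ for $\U$-almost all $n$. This contradicts
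the choice of $d_n$.

Apply Lemma~\ref{lem:translate}(1) to this sentence, with $J=\{2^{-\nu}\}$ and
$\eta=1/4$, and take the minimum over $0\leq\nu<k$. In a matrix ultraproduct, the result
is at most $1/4$ if $\log_2d_n\in A$ for all $n$, and at least $3/4$ if
$\dist(\log_2d_n,A)\geq\varepsilon$ for all $n$. By \L o\'s's theorem, thresholding
proves (1).

For (2), put $d=2^s$. Approximate the quantifier-free part of $\varphi$ by a rational
polynomial in the real and imaginary parts of traces of words. Let $p$ bound the lengths
of these words. For large constants $K$ and $l$, restrict every quantifier to the
matrices $x$ with entries in $(Kd)^{-1}\mathbb Z[i]$, of modulus at most one, that satisfy
$\tau((x^*x)^l)\leq1$. Scaling and rounding shows that each contraction is within $O(1/K)$
of such a matrix in operator norm. Conversely, such a matrix $x$ has $\|x\|_p\leq1$ if
$2l\geq p$. Its $L^p$-distance from a contraction is at most $\|(|x|-1)_+\|_p$, and
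\[
 \|(|x|-1)_+\|_p^p\leq\sup_{t\geq1}\,(t-1)^pt^{-2l}\longrightarrow0\qquad(l\to\infty).
\]
By H\"older's inequality, we can thus arrange that the value changes by less than
$(\alpha'-\alpha)/4$, uniformly in $d$.

The restricted matrices are described by $O(d^2s)$ bits. The restrictions and the
polynomial are evaluated with a bounded number of matrix products, in time $d^3s^{O(1)}$.
Let $A$ be the set of $s$ for which the restricted value is at most a fixed rational number
in the middle half of $[\alpha,\alpha']$. Then $A\in\Sigma_m[c]$, and $A$ has the required
property.

For the last assertion, let $A\in\Sigma_m^{\mathrm E}$. Then $kA\in\Sigma_m[1/2]$ for large
$k$, and (1) applies with $\varepsilon=1$. The converse follows from (2).
\end{proof}

\section{Nonconvergence and classification}\label{sec:consequences}

For a computable sequence of dimensions, we construct a set that is easy to decide and that
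alternates along the sequence. The method is delayed diagonalization \cite{Ladner}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $b_0=0$. Given $b_j$, run a search for an index $n_j\geq j$ with
$\log_2d_{n_j}\geq b_j+3$. If the search takes $t_j$ steps, put
$b_{j+1}=b_j+t_j+d_{n_j}+3$. Let $A$ be the union of the intervals $[b_j,b_{j+1})$ with $j$
even. To locate $s$ among these intervals, we need at most $s+1$ searches, each of which can
be stopped after $s$ steps. So $A$ is decidable in time polynomial in $s$, and
$A\in\Sigma_2[1/2]$.

Take $\varphi$ from Theorem~\ref{thm:B}(1) with $\varepsilon=1$, and form $\varphi_J$ with
$J=[1/2,1]$ and $\eta=1/4$. If $j$ is even, then $M_{d_{n_j}}$ has a corner of trace in $J$
and dimension $2^s$ with $s\in A$. If $j$ is odd, every corner with trace in $J$ has
dimension $d$ with $\dist(\log_2d,A)\geq1$. Hence all limit points of $\varphi_J(d_{n_j})$ are
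at most $1/4$ along even $j$, and at least $3/4$ along odd $j$. Thresholding proves (1).

For (2), list the $\Sigma_2$-sentences $\varphi_i$ whose quantifier-free parts are rational
polynomials in real and imaginary parts of traces of words. They are uniformly dense, and each
$\varphi_i(d)$ can be computed from $d$ to any precision. Let $Y$ be the set of limit points of
$(\varphi_i(d_n))_i$ in the product topology. This is a nonempty compact metrizable space, and
it parametrizes the $\Sigma_2$-theories of the ultraproducts.

Suppose that $y\in Y$ is isolated. Then, for some $l$ and some rational $\eta>0$, no other point
of $Y$ is within $3\eta$ of $y$ in each of the first $l$ coordinates. Using fixed rational
approximations to these coordinates of $y$, we can decide a set of indices $n$ that contains all
those within $\eta$ of $y$ and only those within $2\eta$. This gives a computable subsequence
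whose only limit point is $y$, contrary to (1). Thus $Y$ is perfect, and $|Y|=2^{\aleph_0}$.

Lemma~\ref{lem:translate}(2) transfers both assertions to the unitary groups.
\end{proof}

The classification follows by using corners to remove the fractional part of the logarithm.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $(s_n)$ and $(s_n')$ be the integer sequences attached to $M$ and $N$. By
Lemma~\ref{lem:translate}(1), $M\equiv_mN$ implies $M^t\equiv_mN^t$ for $0<t\leq1$.

For (1), take $t=2^{-\theta_M}$, so that $M^t\cong\prod_\U M_{2^{s_n}}$. The sentences of
Theorem~\ref{thm:B}(1) for $A=\N$ vanish in $M^t$, and hence in $N^t$. Therefore
$\theta_N-\theta_M$ is within every $\varepsilon>0$ of an integer, and $\theta_M=\theta_N$. Now
$N^t$ has dimensions $2^{s_n'}$. The sentence for a general $A\in\Sigma_m[c]$, with
$\varepsilon=1$, shows that $A\in\mathfrak p_M$ if and only if $A\in\mathfrak p_N$.

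For (2), let $M_1$ and $N_1$ be the ultraproducts with dimensions $2^{s_n+1}$ and $2^{s_n'+1}$. If a
$\Sigma_m$-sentence distinguished them, Theorem~\ref{thm:B}(2) would give $A\in\Sigma_m[c]$ such that
$\{s:s+1\in A\}$ lies in exactly one of $\mathfrak p_M$ and $\mathfrak p_N$. This set is again in
$\Sigma_m[c]$. So $M_1\equiv_mN_1$, and we pass to corners of trace $2^{\theta_M-1}$.

In (3), either condition implies $\theta_M=\theta_N$. Put $\nu=\lfloor k\theta_M\rfloor$. Then
$M^{(k)}$ and $N^{(k)}$ have the same fractional part, and their integer sequences are $ks_n+\nu$ and
$ks_n'+\nu$. If $A\in\Sigma_m^{\mathrm E}$, then $kA+\nu\in\Sigma_m[1/2]$ for large $k$, so (1) gives
one implication. If $A\in\Sigma_m[4]$, then $\{s:ks+\nu\in A\}\in\Sigma_m^{\mathrm E}$, so (2) gives
the other.

For (4), amplifications are again matrix ultraproducts, so it suffices to consider $M^t\equiv_2M$ with
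$t\leq1$. By (1), $t=2^{-j}$ for an integer $j\geq0$. Applying (1) to the residue classes modulo $j+1$
shows that $s_n\equiv s_n-j\pmod{j+1}$ for $\U$-almost all $n$. Hence $j=0$.
\end{proof}

\end{document}
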